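\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\myR}{\mathbf{R}}
\newcommand{\tld}{\widetilde}
\newcommand{\DuBois}[1]{\underline{\Omega}{}^0_{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$F$-regular singularities and Nadel vanishing in negative degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

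\begin{abstract}
Over the cone on a Frobenius split Fano variety we construct Gorenstein strongly $F$-regular hypersurfaces with explicit resolutions, and we compute the higher direct images of their canonical sheaves. These resolutions are rational exactly when Nadel vanishing holds on the Fano variety in a range of negative degrees. We deduce that this vanishing always holds for $H^1$.
\end{abstract}
\maketitle

\section{Introduction and background}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $P\subset\bP^N_k$ be a smooth, projectively normal, Frobenius split variety of dimension $n\geq1$, with $\omega_P\cong\O_P(-a)$. Fix an integer $d$ with $1\leq d<a$ and a nonzero ideal sheaf $\bb$ such that $\bb(d)$ is globally generated. Suppose that $\mu:P'\to P$ is a log resolution of $\bb$, with $\bb\O_{P'}=\O_{P'}(-B)$, and put
\[
\cN(u,\lambda)=\omega_{P'}(-\lfloor\lambda B\rfloor)\otimes\mu^*\O_P(u).
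\]
We prove the following.

\vskip8pt
\noindent\textsc{Theorem \ref{Main}.}
{\it For each $m\geq1$ there is a Gorenstein strongly $F$-regular affine variety $X_m$, with a resolution $\pi:Y_m\to X_m$, such that for all $j>0$
\[
H^j(Y_m,\omega_{Y_m})\;\cong\;k[y_0,\dots,y_s]\otimes_k\bigoplus_{(u,\lambda)}H^j\bigl(P',\cN(u,\lambda)\bigr).
\]
The sum is over the integers $1\leq u\leq d$ and rational numbers $0\leq\lambda<u/d$ for which $m(u+\lambda)/(d+1)$ is an integer.}
\vskip8pt

In characteristic zero the groups on the right are zero, by Kawamata--Viehweg vanishing. Note that $\mu_*\cN(u,\lambda)=\cJ(\bb^\lambda)(u-a)$ is a \emph{negative} twist of a multiplier ideal. For positive twists, vanishing fails in characteristic $p$ already on blow-ups of $\bP^2$ \cite{CT}.

The motivation comes from the dictionary between $F$-singularities and singularities in characteristic zero. Smith showed that $F$-rational type implies rational \cite{Smi}, and Schwede showed that dense $F$-injective type implies Du Bois \cite{Sch}. Both are theorems about varieties in characteristic zero, and both rest on vanishing theorems there. For a variety in a fixed characteristic $p$, one can ask whether strong $F$-regularity forces $R^j\pi_*\omega_Y=0$ for $j>0$ and every resolution $\pi$. Baudin, Kawakami and R\"osler proved this for $j=1$, and for threefolds \cite{BKR}. Kawakami has treated normal $F$-pure threefolds for $p>5$ \cite{Kaw1}. He has also shown that the logarithmic extension theorem for differential forms can fail on strongly $F$-regular varieties \cite{Kaw2}.

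We do not settle this question, nor the converse of Schwede's theorem, and our result is more modest than either would be. It shows that a positive answer for hypersurfaces over cones already contains a global vanishing theorem. The pairs $(P,\bb^\lambda)$ in that theorem need not be $F$-pure, or even log canonical. Conversely, one nonzero group in Theorem \ref{Main} would give a Gorenstein counterexample.

Combining the theorem with \cite{BKR} gives an unconditional statement:
\[
H^1\bigl(P,\cJ(\bb^\lambda)(-l)\bigr)=0\qquad\text{for } l\geq1,\quad 0\leq\lambda<1,\quad \lambda d<a-l.
\]
In particular, for $\lambda<1$ the scheme defined by $\cJ(\bb^\lambda)$ has no isolated or embedded closed points; see Corollary \ref{HOne}. For projective space in characteristic zero, compare \cite{dFEM}. In Corollary \ref{DB} we give a consequence for the Du Bois complex of a hypersurface of low degree, in the spirit of \cite{ENS}.

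The construction combines three known devices. One perturbs a form by terms of the next degree, as for the superisolated singularities of \cite{Lue}. One replaces an ideal $(g_0,\dots,g_s)$ by the hypersurface $\sum y_ig_i=0$, which is the Cayley trick. Finally one applies Howald's formula \cite{How}, in a form modeled on Musta\c{t}\u{a}'s summation theorem \cite{Mus}.

\section{Preliminaries}

All varieties are defined over $k$. A \emph{resolution} is a projective birational morphism from a smooth variety. It is a \emph{log resolution} of an ideal if the ideal becomes that of a divisor whose support, together with the exceptional locus, has simple normal crossings. The existence of $\mu$ is a hypothesis throughout. All other resolutions will be constructed.

An $F$-finite domain $S$ is \emph{strongly $F$-regular} if for every $0\neq c\in S$ there are $e>0$ and an $S$-linear map $F^e_*S\to S$ sending $c$ to $1$. We use the following criterion.

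\begin{theorem}\cite[Theorem 3.3]{HH}\label{Criterion}
Let $S$ be an $F$-finite domain and let $0\neq c\in S$. Suppose that $S[1/c]$ is strongly $F$-regular and that some $S$-linear map $F_*S\to S$ sends $c$ to $1$. Then $S$ is strongly $F$-regular.
\end{theorem}

A strongly $F$-regular affine variety $X$ is normal and Cohen--Macaulay \cite{HH}, and there is a boundary $\Delta$ for which $(X,\Delta)$ is klt \cite[Theorem 4.3]{SS}. Every resolution satisfies $\pi_*\omega_Y=\omega_X$ \cite{Smi}. By Grothendieck duality, $\myR\pi_*\O_Y\cong\O_X$ if and only if $R^j\pi_*\omega_Y=0$ for all $j>0$. When this holds we call $\pi$ a \emph{rational resolution}.

We need two vanishing theorems that are valid in positive characteristic.

\begin{theorem}\cite{CR}\label{CRTheorem}
If $\mu:P'\to P$ is a projective birational morphism of smooth varieties, then $\myR\mu_*\O_{P'}\cong\O_P$ and $\myR\mu_*\omega_{P'}\cong\omega_P$.
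\end{theorem}

\begin{theorem}\cite{BKR}\label{BKRTheorem}
Let $X$ be a Cohen--Macaulay variety such that $(X,\Delta)$ is klt for some boundary $\Delta$. Then $R^1\pi_*\omega_Y=0$ for every resolution $\pi:Y\to X$.
\end{theorem}

Since $P$ is Frobenius split, $H^i(P,L)$ injects into $H^i(P,L^{p^e})$ for every line bundle $L$ and every $e$ \cite{MR}. Serre vanishing, Serre duality and Theorem \ref{CRTheorem} then give
\begin{align}
H^j\bigl(P',\omega_{P'}\otimes\mu^*\O_P(u)\bigr)&=0 &&\text{for } j>0,\ u>0,\label{Kodaira}\\
H^i\bigl(P',\mu^*\O_P(-l)\bigr)&=0 &&\text{for } i>0,\ l<a.\label{Acyclic}
\end{align}

\section{Monomial ideals}

The following lemma is standard in characteristic zero. We include a proof to show that the characteristic plays no role.

\begin{lemma}\label{Monomial}
Let $V$ be a smooth variety, and let $A_1,\dots,A_r$ be effective divisors supported on a simple normal crossings divisor. There is a resolution $\nu:\tld V\to V$ on which the ideal $\sum_l\O_V(-A_l)$ becomes an invertible ideal $\O_{\tld V}(-G)$, and such that
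\begin{itemize}
\item[(i)] $R^j\nu_*\omega_{\tld V}(-G)=0$ for $j>0$;
\item[(ii)] $\nu_*\omega_{\tld V}(-G)=\sum_\alpha\omega_V\bigl(-\lfloor\sum_l\alpha_lA_l\rfloor\bigr)$, where the sum is over all real $\alpha_l\geq0$ with $\sum_l\alpha_l=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{Gow}, the ideal can be made invertible by repeatedly blowing up intersections of two components of the normal crossings divisor and its total transforms. Let $\nu$ be the composition. Locally on $V$, it is the pullback under an \'etale map of a projective toric birational morphism to affine space. Both assertions are compatible with \'etale base change. We may therefore assume that $V=\bA^c$ and that $\nu$ and the $A_l$ are toric.

(i) Let $\Sigma=-K_{\tld V}$ be the toric boundary. Choose an effective toric divisor $E$ with $-E$ ample, and an integer $b>0$ larger than every coefficient of $E$. As $-G$ is globally generated, $-bG-E$ is ample. So for $e\gg0$ the sheaf of
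\[
D=-\Sigma-e(bG+E)
\]
has no higher cohomology. Let $\tau$ be the finite toric endomorphism of $\tld V$ given by multiplication by $eb$. The characters divisible by $eb$ span a direct summand of $\tau_*\O_{\tld V}(D)$, isomorphic to $\O_{\tld V}(\lfloor D/eb\rfloor)$. Every coefficient of $\Sigma+eE$ lies in $[1,eb]$, so $\lfloor D/eb\rfloor=-\Sigma-G$. This proves (i).

(ii) Identify each $A_l$ with its vector of coefficients. Consider the form
\[
x^\xi\,d\log x_1\wedge\dots\wedge d\log x_c,\qquad \xi\in\bZ^c.
\]
It is a section of $\omega_{\tld V}(-G)$ exactly when $\langle\xi,w\rangle>\min_l\langle A_l,w\rangle$ for the primitive generator $w$ of every ray of the fan. The minimum is linear on each cone. Hence the condition says that $\xi$ lies in the interior of the Newton polyhedron of the $A_l$. Equivalently, for some $\alpha$, every coordinate of $\xi$ exceeds the corresponding coordinate of $\sum\alpha_lA_l$. This is the condition for the form to lie in $\omega_V(-\lfloor\sum\alpha_lA_l\rfloor)$.
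\end{proof}

\section{Strongly $F$-regular hypersurfaces}

Let $R=\bigoplus_{i\geq0}H^0(P,\O_P(i))$. It is generated in degree one, and $\omega_R\cong R(-a)$.

\begin{lemma}\label{Cone}
The ring $R$ is Gorenstein and strongly $F$-regular. There are $g_1,\dots,g_{p-1}\in R_{d+1}$ and an $R$-linear map $\varphi:F_*R\to R$ with $\varphi(g_1\cdots g_{p-1})=1$.
\end{lemma}

\begin{proof}
Twisting the trace $F_*\omega_P\to\omega_P$ and taking sections gives an $R$-linear map $\Phi:F_*R\to R$. It sends $R_{pi+(p-1)a}$ to $R_i$ and is zero in the other degrees. By duality, the map $R_{(p-1)a}\to R_0$ is evaluation at $1$ on $\Hom(F_*\O_P,\O_P)$. It is nonzero because $P$ is Frobenius split.

As $R$ is generated in degree one, some product $c$ of $(p-1)a$ linear forms has $\Phi(c)\neq0$. After rescaling, $\Phi(c)=1$. The ring $R[1/c]$ is regular, so $R$ is strongly $F$-regular by Theorem \ref{Criterion}. It is then Cohen--Macaulay, and hence Gorenstein.

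Since $d+1\leq a$, we can group the linear factors to write $c=c'g_1\cdots g_{p-1}$ with $g_i\in R_{d+1}$. Set $\varphi(r)=\Phi(c'r)$.
\end{proof}

Extend $g_1,\dots,g_{p-1}$ to a list $g_1,\dots,g_s$ by appending a basis of $R_{d+1}$ and a basis of $H^0(P,\bb(d))\subset R_d$. Let $z,y_0,\dots,y_s$ be new variables. Put $g_0=z^m$ and
\[
S=R[z,y_0,\dots,y_s],\qquad h=\sum_{i=0}^sy_ig_i,\qquad X_m=\Spec S/(h).
\]
The splitting in the next proof uses only the forms of degree $d+1$. This is why no condition on the singularities of $\bb$ is needed.

\begin{proposition}\label{FRegular}
The scheme $X_m$ is a Gorenstein strongly $F$-regular variety.
\end{proposition}

\begin{proof}
The image of $h$ in the domain $S/(z)$ is nonzero, so $z$ is a nonzerodivisor on $S/(h)$. Solving for $y_0$ gives
\[
(S/(h))[1/z]\cong R[z^{\pm1},y_1,\dots,y_s],
\]
which is a strongly $F$-regular domain. Thus $S/(h)$ is a domain. It is Gorenstein because $S$ is.

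Define an $S$-linear map $\psi:F_*S\to S$ as follows. For $r\in R$ and a monomial $M$ in $z,y_0,\dots,y_s$, set
\[
\psi(rM)=
\begin{cases}
\varphi(r)M' & \text{if } M=(M')^p\,zy_1\cdots y_{p-1}\text{ for a monomial }M',\\
0&\text{otherwise.}
\end{cases}
\]
The element $h^{p-1}$ is homogeneous of degree $p-1$ in the $y_i$. Hence the only term of $zh^{p-1}$ on which $\psi$ can be nonzero is
\[
(p-1)!\;g_1\cdots g_{p-1}\,zy_1\cdots y_{p-1}.
\]
Therefore $\psi(zh^{p-1})=-1$. The map $f\mapsto-\psi(h^{p-1}f)$ sends $(h)$ into $(h)$. It induces a map $F_*(S/(h))\to S/(h)$ that sends $z$ to $1$, and Theorem \ref{Criterion} applies.
\end{proof}

\section{The main theorem and its consequences}

\begin{theorem}\label{Main}
The Gorenstein strongly $F$-regular variety $X_m$ has a resolution $\pi:Y_m\to X_m$ such that for all $j>0$
\[
H^j(Y_m,\omega_{Y_m})\;\cong\;k[y_0,\dots,y_s]\otimes_k\bigoplus_{(u,\lambda)}H^j\bigl(P',\cN(u,\lambda)\bigr).
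\]
The sum is over the integers $1\leq u\leq d$ and rational numbers $0\leq\lambda<u/d$ for which $m(u+\lambda)/(d+1)$ is an integer.
\end{theorem}

The proof is in the next section. Every rational pair $(u,\lambda)$ in the stated range occurs for some $m$, so we obtain an equivalence.

\begin{corollary}\label{Equivalence}
The resolutions $Y_m\to X_m$ are rational for all $m$ if and only if $H^j(P',\cN(u,\lambda))=0$ for all $j>0$, $1\leq u\leq d$ and $0\leq\lambda<u/d$.
\end{corollary}

For $j=1$ no hypothesis on rationality is needed.

\begin{corollary}\label{HOne}
Suppose that $0\leq\lambda<1$ and that $u$ is an integer with $\lambda d<u<a$. Then
\[
H^1\bigl(P',\cN(u,\lambda)\bigr)=0\qquad\text{and}\qquad H^1\bigl(P,\cJ(\bb^\lambda)(u-a)\bigr)=0.
\]
Consequently, for every $0\leq\lambda<1$, no closed point is an associated point of $\O_P/\cJ(\bb^\lambda)$.
\end{corollary}

\begin{proof}
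Increasing $\lambda$ slightly, we may assume that it is rational. Replace $d$ by $\max\{d,u\}$. Then still $d<a$ and $\bb(d)$ is globally generated, and now $u\leq d$ and $\lambda<u/d$. By Theorem \ref{Main}, $H^1(P',\cN(u,\lambda))$ is a direct summand of $H^1(Y_m,\omega_{Y_m})$ for some $m$. The latter group is zero by Proposition \ref{FRegular} and Theorem \ref{BKRTheorem}. The second group in the statement injects into the first, by the Leray spectral sequence.

For the last assertion take $u=a-1$, which is allowed since $\lambda d<d\leq a-1$. As $H^0(P,\O_P(-1))=0$, the sheaf $(\O_P/\cJ(\bb^\lambda))(-1)$ has no nonzero global sections. So it has no nonzero subsheaf of finite length.
\end{proof}

Now let $D\in|\O_P(d)|$ be reduced, take $\bb=\O_P(-D)$, and let $E$ be the reduced preimage of $D$ in $P'$. In characteristic zero, $\myR\mu_*\O_E$ is the Du Bois complex $\DuBois{D}$; see \cite[Section 5]{Sch}. We use the same notation here.

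\begin{corollary}\label{DB}
Let $0\leq l<a-d$ and $i>0$. Then $\mathbb{H}^i(D,\DuBois{D}(-l))=0$ if $i\geq n-2$. If all resolutions of Gorenstein strongly $F$-regular varieties over $k$ are rational, then the same vanishing holds for every $i>0$.
\end{corollary}

\begin{proof}
Put $u=d+l$ and choose a rational $\lambda<1$ close to $1$. Then $\lfloor\lambda B\rfloor=\mu^*D-E$, so
\[
\cN(u,\lambda)\cong\omega_{P'}(E)\otimes\mu^*\O_P(l).
\]
By \eqref{Acyclic} and Serre duality,
\[
\mathbb{H}^i(D,\DuBois{D}(-l))\cong H^{i+1}\bigl(P',\O_{P'}(-E)\otimes\mu^*\O_P(-l)\bigr)\cong H^{n-1-i}\bigl(P',\cN(u,\lambda)\bigr)^\vee.
\]
The group $H^0(P',\cN(u,\lambda))$ is contained in $H^0(P,\O_P(u-a))=0$, and $H^1$ vanishes by Corollary \ref{HOne}. This proves the first assertion. The second follows from Corollary \ref{Equivalence}, applied with $u$ in place of $d$.
\end{proof}

\section{Proof of the main theorem}

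Let $W=\Spec R[z]$ and let $\ba=(g_0,\dots,g_s)\subset R[z]$.

\vskip10pt
\noindent{\bf Step 1.} \emph{We make $\ba$ invertible.}

Let
\[
V=\Spec_{P'}\Bigl(\bigoplus_{i\geq0}\mu^*\O_P(i)\,t^i\Bigr)\times\Spec k[z],
\]
with projection $q:V\to P'$. The natural map $V\to W$ is a resolution. Let $T$ and $Z$ be the divisors $t=0$ and $z=0$, and write $B$ for $q^*B$. The support of $B+T+Z$ has simple normal crossings. Since $\bb(d)$ and $\O_P(d+1)$ are globally generated,
\[
\ba\O_V=\O_V(-B-dT)+\O_V(-(d+1)T)+\O_V(-mZ).
\]
Lemma \ref{Monomial} gives a resolution $\nu:\tld V\to V$ with $\ba\O_{\tld V}=\O_{\tld V}(-G)$. Put $\mathcal{M}=\nu_*\omega_{\tld V}(-G)$. As $q$ is affine, part (i) of the lemma gives
\begin{equation}\label{Pushdown}
H^j\bigl(\tld V,\omega_{\tld V}(-G)\bigr)\cong H^j(P',q_*\mathcal{M}).
\end{equation}

\vskip10pt
\noindent{\bf Step 2.} \emph{We compute $q_*\mathcal{M}$.}

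The two scaling actions on $V$ give a decomposition
\begin{equation}\label{Omega}
q_*\omega_V=\bigoplus_{u,v\geq1}\cN(u,0)\;t^uz^v\,d\log t\wedge d\log z.
\end{equation}
By Lemma \ref{Monomial}(ii), $\mathcal{M}$ is the sum of the subsheaves
\[
\omega_V\bigl(-\lfloor\alpha B+(\sigma(d+1)-\alpha)T+(1-\sigma)mZ\rfloor\bigr),\qquad 0\leq\alpha\leq\sigma\leq1.
\]
Here the three divisors of Step 1 have been given the weights $\alpha$, $\sigma-\alpha$ and $1-\sigma$.

Fix $u,v\geq1$ and put $\theta=1-v/m$. The $(u,v)$-component of the displayed subsheaf is $\cN(u,\alpha)$ if
\begin{equation}\label{Admissible}
\sigma>\theta\qquad\text{and}\qquad\alpha>\sigma(d+1)-u,
\end{equation}
and it is zero otherwise. Put $\lambda=\theta(d+1)-u$. There are three cases.

\begin{itemize}
\item[(a)] Suppose that $\lambda<0$. Choose $\sigma\in[0,1]$ with $\sigma>\theta$ and $\sigma(d+1)<u$. Then $\alpha=0$ satisfies \eqref{Admissible}, so the component of $q_*\mathcal{M}$ is $\cN(u,0)$. It has no higher cohomology, by \eqref{Kodaira}.

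\item[(b)] Suppose that $\lambda\geq0$ and $\theta d\geq u$. Together with $\alpha\leq\sigma$, the conditions \eqref{Admissible} would give $u>\sigma d>\theta d$. So the component is zero.

\item[(c)] Suppose that $\lambda\geq0$ and $\theta d<u$. Then $0\leq\lambda<\theta<1$. Every $\alpha$ satisfying \eqref{Admissible} is greater than $\lambda$. Taking $\sigma$ close to $\theta$, we find such $\alpha\leq\sigma$ arbitrarily close to $\lambda$. The round-down is continuous from the right, so the component is $\cN(u,\lambda)$.
\end{itemize}

In case (c) we have $\theta=(u+\lambda)/(d+1)$, and $\theta d<u$ is equivalent to $\lambda d<u$. Also $\theta<1$ forces $u\leq d$, and $m\theta=m-v$ is an integer. Conversely, each pair $(u,\lambda)$ in the theorem has $u+\lambda<d+1$, and so comes from exactly one $v\geq1$. With \eqref{Pushdown}, this shows that for $j>0$
\begin{equation}\label{Sum}
H^j\bigl(\tld V,\omega_{\tld V}(-G)\bigr)\cong\bigoplus_{(u,\lambda)}H^j\bigl(P',\cN(u,\lambda)\bigr),
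\end{equation}
summed over the pairs in the theorem.

\vskip10pt
\noindent{\bf Step 3.} \emph{We resolve $X_m$.}

The sections $g_0,\dots,g_s$ define a surjection $\O_{\tld V}^{\oplus(s+1)}\to\O_{\tld V}(-G)$. Let $Y_m\subset\tld V\times\bA^{s+1}$ be the total space of its kernel. It is a vector bundle over $\tld V$, so it is smooth and irreducible. It is the zero scheme of $\sum y_ig_i$, regarded as a section of the pullback of $\O_{\tld V}(-G)$.

The projective morphism $\tld V\times\bA^{s+1}\to W\times\bA^{s+1}$ restricts to a projective morphism $\pi:Y_m\to X_m$. It is an isomorphism over the dense open subset of $W$ where $z\neq0$ and $\tld V\to W$ is an isomorphism. Since $X_m$ is integral, $\pi$ is a resolution.

\vskip10pt
\noindent{\bf Step 4.} \emph{We apply adjunction.}

On $\tld V\times\bA^{s+1}$ there is an exact sequence
\[
0\to\omega_{\tld V}\boxtimes\O_{\bA^{s+1}}\to\omega_{\tld V}(-G)\boxtimes\O_{\bA^{s+1}}\to\omega_{Y_m}\to0.
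\]
By Theorem \ref{CRTheorem}, \eqref{Omega} and \eqref{Kodaira}, we have $H^j(\tld V,\omega_{\tld V})=H^j(V,\omega_V)=0$ for $j>0$. So the first term has no higher cohomology, and for $j>0$
\[
H^j(Y_m,\omega_{Y_m})\cong k[y_0,\dots,y_s]\otimes_kH^j\bigl(\tld V,\omega_{\tld V}(-G)\bigr).
\]
The theorem follows from \eqref{Sum} and Proposition \ref{FRegular}. \qed

\section{Further questions}

Corollary \ref{Equivalence} turns the rationality of the $X_m$ into a question about projective varieties.

\begin{question}
Is $H^j(P',\cN(u,\lambda))=0$ for all $j\geq2$ whenever $\lambda d<u<a$?
\end{question}

The proof in \cite{Sch} uses a surjectivity of Kov\'acs that comes from Hodge theory. It is natural to ask whether a splitting of Frobenius can take its place.

\begin{question}
Let $X$ be an $F$-pure closed subvariety of a smooth variety in characteristic $p$. Let $\mu$ be a log resolution of its ideal, and let $E$ be the reduced preimage of $X$. Is $\O_X\to\myR\mu_*\O_E$ a quasi-isomorphism?
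\end{question}

\begin{thebibliography}{dFEM03}

\bibitem[BKR25]{BKR} J.~Baudin, T.~Kawakami and L.~R\"osler, \emph{On Grauert--Riemenschneider vanishing on Cohen--Macaulay schemes of klt-type}, preprint, 2025.

\bibitem[CT18]{CT} P.~Cascini and H.~Tanaka, \emph{Smooth rational surfaces violating Kawamata--Viehweg vanishing}, Eur. J. Math. \textbf{4} (2018).

\bibitem[CR11]{CR} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011).

\bibitem[dFEM03]{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[ENS92]{ENS} H.~Esnault, M.~V.~Nori and V.~Srinivas, \emph{Hodge type of projective varieties of low degree}, Math. Ann. \textbf{293} (1992).

\bibitem[Gow05]{Gow} R.~A.~Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005).

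\bibitem[HH89]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[How01]{How} J.~A.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Kaw26a]{Kaw1} T.~Kawakami, \emph{Local vanishing for $F$-pure threefolds}, arXiv:2604.14760.

\bibitem[Kaw26b]{Kaw2} T.~Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

\bibitem[Lue87]{Lue} I.~Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. \textbf{90} (1987).

\bibitem[MR85]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem[Mus02]{Mus} M.~Musta\c{t}\u{a}, \emph{The multiplier ideals of a sum of ideals}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Sch09]{Sch} K.~Schwede, \emph{$F$-injective singularities are Du Bois}, Amer. J. Math. \textbf{131} (2009).

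\bibitem[SS10]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Smi97]{Smi} K.~E.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997).

\end{thebibliography}

\end{document}
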